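\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Two torsion generators]
{Two torsion generators for the mapping class group of a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, in every genus, the least number of torsion elements generating the mapping class group $\M(N_g)$ of a closed nonorientable surface. Two suffice unless $g=3$ or $g=4$, and in these two cases the number is three. For $g\ge 2$, the two generators can be taken conjugate exactly when $g\ge 7$. The subgroup generated by Dehn twists has two torsion generators exactly when $g\ne 4$.
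\end{abstract}
\maketitle

\section{Introduction}
Let $N_g$ be the closed nonorientable surface of genus $g$. We write $\M(N_g)$ for its mapping class group and $\T(N_g)$ for the \emph{twist subgroup}, which is generated by Dehn twists and has index two for $g\ge2$. For closed orientable surfaces, Korkmaz \cite{K3} found two torsion elements generating the mapping class group. In the nonorientable case, Szepietowski \cite{Sz} generated $\M(N_g)$ by four involutions, and Le\'sniak and Szepietowski \cite{LS} showed that three torsion elements suffice for both $\M(N_g)$ and $\T(N_g)$ if $g\ne4$. They also obtained three conjugate torsion generators of $\M(N_g)$ for $g\ge12$. They left open whether $\M(N_4)$ has three torsion generators, and this question is repeated in the survey \cite{APY3}.

If elements of infinite order are allowed, then two generators are known in large genus. Altun\"oz, Pamuk and Yildiz found them for $\M(N_g)$ with $g\ge19$ \cite{APY1}, and for $\T(N_g)$ with odd $g\ge27$ or even $g\ge42$ \cite{APY2}. Aybak and Ozden \cite{AO} recently lowered the first bound to $13$. We prove that two torsion elements are enough, and we find the exact range of genera.

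\begin{thm}\label{thm1}
(a) $\M(N_g)$ is generated by two torsion elements if and only if $g\notin\{3,4\}$. For $g\in\{3,4\}$ the least number of torsion generators is three.

(b) $\T(N_g)$ is generated by two torsion elements if and only if $g\ne4$.
\end{thm}

The negative assertions follow from known facts. The group $\M(N_3)$ is isomorphic to $\mathrm{GL}(2,\Z)$ \cite{BC}, which is not generated by two torsion elements \cite{Du2}. The abelianizations of $\M(N_4)$ and $\T(N_4)$ are $\Z_2^3$ \cite{K1} and $\Z_2\times\Z$ \cite{St}. Our second result concerns conjugate generators.

\begin{thm}\label{thm2}
For $g\ge7$, $\M(N_g)$ is generated by two conjugate elements, of order $g$ if $g$ is even and of order $g-1$ if $g$ is odd.
\end{thm}

The bound is sharp, because $\M(N_g)$ has noncyclic abelianization for $2\le g\le6$ \cite{K1}. We do not treat generators of arbitrarily prescribed order, nor conjugate generators of $\T(N_g)$.

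Most of our generating pairs $f_1,f_2$ are built in two steps. First we choose $f_1$ and an element of order $2$ or $3$ which together generate most of a braid subgroup. Then we take for $f_2$ a root of this element, positioned so that it supplies the missing Dehn twists. Several ingredients come from earlier work. Extracting quotients of twists from two conjugate torsion elements goes back to Korkmaz \cite{K3}. Involutions obtained by multiplying a reflection by an element that it inverts are used in \cite{Du1,APY1}. Conjugating a rotation so that its orbits contain prescribed curves is the method of \cite{Lan,LS}.

\section{Preliminaries}\label{sec:prel}

In this section $g\ge4$. Maps are composed from right to left, and $[x,y]=xyx^{-1}y^{-1}$. A Dehn twist about a two-sided curve $\gamma$ is denoted by $t_\gamma$. If two-sided curves $\gamma$ and $\gamma'$ meet once, then $t_\gamma$ satisfies the braid relation with one of $t_{\gamma'}^{\pm1}$, and
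\begin{equation}\label{eq:once}
t_\gamma(\gamma')=t_{\gamma'}^{\pm1}(\gamma).
\end{equation}
We use two facts from \cite{St}. A mapping class lies in $\T(N_g)$ if and only if it has determinant $1$ on $H_1(N_g;\R)$. The abelianization of $\T(N_g)$ is $\Z_2$ for $g=5,6$, and it is trivial for $g\ge7$.

\subsection*{The sphere model}
To \emph{blow up} a marked point of a surface is to replace it by a crosscap. Mapping classes permuting the marked points induce mapping classes of the blown-up surface (see \cite[Section 2]{PS}). A simple closed curve through some marked points determines a curve passing once through each of the corresponding crosscaps.

We obtain $N_g$ by blowing up equally spaced points $p_i$, $i\in\Z_g$, on the equator of a sphere. Let $\mu_i$ be the core of the crosscap at $p_i$, and let $\mu$ be the curve determined by the equator. The classes of the $\mu_i$ span $H_1(N_g;\R)$, and the only relation is that their sum is zero. So the determinant of a homeomorphism of the sphere is the sign of the induced permutation of the $p_i$, multiplied by $(-1)^{g-1}$ if it reverses orientation.

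An arc $\ell$ joining two marked points determines a half twist $u_\ell$ (a crosscap transposition), and a two-sided curve $\alpha_\ell$ which runs along both sides of $\ell$ and through its two crosscaps. Let $U\le\M(N_g)$ be the group generated by all half twists, and put $U_0=[U,U]$. Thus $U_0$ consists of the words of exponent sum zero in half twists. The half twists about the edges of any connected embedded graph with vertex set $\{p_i\}$ generate $U$.

For the equatorial edge $p_ip_{i+1}$ we write $u_i$ and $\alpha_i$, and we put $a_i=t_{\alpha_i}$ and $B=\langle a_i: i\in\Z_g\rangle$. Let $r$ be the rotation $p_i\mapsto p_{i+1}$, let $\rho$ be the reflection in the equator, and let $\Delta$ be the half-turn $p_i\mapsto p_{1-i}$. Then $\rho$ commutes with $r$ and $\Delta$, and $\sigma=\rho\Delta$ is a reflection. With the directions of twists chosen as in \cite[Section 3]{PS}, the twists $a_i$ and $a_{i+1}$ satisfy the braid relation, and
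\begin{gather*}
r=u_0u_1\cdots u_{g-2},\qquad s:=\rho r=a_0a_1\cdots a_{g-2},\\
ru_ir^{-1}=u_{i+1},\qquad ra_ir^{-1}=a_{i+1},\qquad u_ia_iu_i^{-1}=a_i^{-1},\\
\rho u_i\rho=u_i^{-1},\qquad \rho a_i\rho=a_i,\qquad
\Delta u_i\Delta=u_{-i},\qquad \Delta a_i\Delta=a_{-i}^{-1}.
\end{gather*}
Both $\Delta$ and $\sigma$ invert $r$ and $s$. For odd $g$ we have $\langle s\rangle=\langle r,\rho\rangle$. We also need the torsion elements
\[r'=u_0^{-1}r,\qquad s'=a_0s.\]
In suitable coordinates on the sphere, $r'$ is a rotation of order $g-1$ with one marked pole. The element $s'$ satisfies $(s')^{g-1}=s^g$. The quotient $N_g/\rho$ is a disc with $g$ branch points, and the $a_i$ are lifts of the standard generators of its braid group.

A \emph{quadrilateral} is the boundary of a disc in the sphere with four marked points on the boundary and none inside. We identify it with the two-sided curve $c$ that it determines in $N_g$. The group $U$ is transitive on quadrilaterals. The inside and the outside of $c$ are interchanged at each crosscap, so a quarter-turn of $c$ inverts $t_c$, and a half-turn commutes with $t_c$. The curve $\alpha_\ell$ is disjoint from $c$ if $\ell$ misses $c$ or is a side of $c$. It meets $c$ once if $\ell\cap c$ is a single endpoint of $\ell$.

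A quadrilateral is \emph{standard} if it consists of three consecutive equatorial edges and an arc in one hemisphere. We fix a standard quadrilateral $\beta$ on $p_1,\dots,p_4$. We put $b=t_\beta$, directed so that $b$ and $a_4$ satisfy the braid relation if $g\ge5$. A \emph{short diagonal} is an arc from $p_j$ to $p_{j+2}$ inside one hemisphere. The corresponding curves are $u_j^{\pm1}(\alpha_{j+1})$.

\subsection*{Generators of the twist subgroup}
\begin{thm}[Omori \cite{Om}]\label{thm:omori}
$\T(N_g)$ is generated by $B$, the twist about any standard quadrilateral, and $t_{\alpha_\ell}$ for any short diagonal $\ell$.
\end{thm}
Up to conjugating the last twist by an element of $B$, Omori's generators correspond to one particular choice (see \cite{LS}). The choices do not matter. All standard quadrilaterals give the same group $\langle B,b\rangle$, by conjugation by $s$ and the chain relation $b\cdot\rho b\rho=(a_1a_2a_3)^4$. This group is normalized by $\langle r,\rho\rangle$, which is transitive on short diagonals.

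\begin{cor}\label{cor:gen}
Let $g\ge5$.

(a) If $v=u_j^{\pm1}$ and $c$ is a standard quadrilateral, then $\T(N_g)$ is generated by $B$ and the twists about $v(\alpha_{j+1})$ and $v(c)$. Here $v(\alpha_{j+1})$ may be replaced by $v(\alpha_{j-1})$.

(b) Let $g$ be odd, and let $\gamma$ be a two-sided curve meeting $\mu$ transversally in two points, with $N_g\setminus(\mu\cup\gamma)$ connected. Then $\T(N_g)=\langle B,b,t_\gamma\rangle$.

(c) If $g$ is odd, then $\T(N_g)$ is generated by the twists about quadrilaterals.
\end{cor}
\begin{proof}
(a) We have $sv(\alpha_{j-1})=v(\alpha_{j+1})$, and $v(\alpha_i)=\alpha_i$ for $i\ne j\pm1$. So the group contains the twists about the $v$-images of all $\alpha_i$, of $c$, and of $v^{-1}(\alpha_{j+1})$. Apply Theorem \ref{thm:omori}.

(b) The surface $S=N_g\setminus\mu$ is orientable. By Humphries' theorem \cite{FM}, $\langle B,b\rangle$ is the group generated by all twists in $S$. The curve $\gamma$ meets $S$ in two arcs with unlinked endpoints and connected complement. By the classification of surfaces, any two such curves are related by a homeomorphism preserving $\mu$. It is therefore enough to check that $\alpha_\ell$ is such a curve when $\ell$ is a northern short diagonal. Draw $\alpha_\ell$ as an oval in the northern hemisphere, tangent to the equator at $p_j$ and $p_{j+2}$. In $N_g$ it crosses $\mu$ twice. It cuts the northern hemisphere into three regions, and each of them is joined to the southern hemisphere through a crosscap.

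(c) Korkmaz \cite{K3} proved that the mapping class group of an orientable surface of genus $h\ge2$ with one boundary component is generated by two elements: the product of the twists along the $2h$-chain of the Humphries system, and the twist about the remaining Humphries curve. Applied to $S$, this gives $\langle s,b\rangle=\langle B,b\rangle$. The twists $s^ibs^{-i}$ generate a normal subgroup of this group, which contains the $a_i$ because they are conjugate to $b$. So the group generated by twists about quadrilaterals contains $B$ and $b$. It is normalized by $U$, and Theorem \ref{thm:omori} applies.
\end{proof}

\subsection*{Quotients of generators}
Given a subgroup $H$ of a group, write $x\sim y$ if $xy^{-1}\in H$. This is an equivalence relation, and it is preserved by conjugation by $H$. For commuting $x,y$ it is also equivalent to $x^{-1}y\in H$. Call a set of group elements \emph{connected} if the graph joining its commuting pairs is connected.

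\begin{lem}\label{lem:diff}
Let $A$ be a connected set. Suppose that $xy^{-1}\in H$ for all $x,y\in A$, or that $x^{-1}y\in H$ for all $x,y\in A$. Then $H$ contains every word in $A$ of exponent sum zero. In particular, $H$ contains the commutator subgroup of $\langle A\rangle$.
\end{lem}
\begin{proof}
Let $D\le H$ be generated by the elements $xy^{-1}$ with $x,y\in A$ commuting. By connectedness, $D$ contains $zx^{-1}$ and $z^{-1}x$ for all $x,z\in A$. Conjugating a generator $xy^{-1}$ by $z^{\pm1}$ is the same as conjugating it by $z^{\pm1}x^{\mp1}\in D$. So $D$ is normal in $\langle A\rangle$, and all elements of $A$ are equal modulo $D$.
\end{proof}

\begin{lem}\label{lem:comm}
(a) Suppose that $xyx=yxy$, that $v$ commutes with $y$ and $w$, and that $w$ commutes with $x$. Then $[xv,yw]=y^{-1}x$.

(b) Let $a,a',t,t'$ be Dehn twists with $a\sim a'$ and $tt'\in H$. Suppose that the curves of $a$ and $t$ meet once and that the other five pairs commute. Then $t\sim a$ or $t^{-1}\sim a$.
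\end{lem}
\begin{proof}
(a) The commutator equals $xyx^{-1}y^{-1}=y^{-1}x$.

(b) After inverting both $t$ and $t'$ if necessary, $a$ and $t$ satisfy the braid relation. By (a), $t^{-1}a=[a(a')^{-1},tt']\in H$. Hence $t^{-1}a'\in H$, and so $t\sim a'$.
\end{proof}

\begin{lem}\label{lem:X}
For $H\le\M(N_g)$, let $X$ be the set of two-sided curves $\gamma$ with $t_\gamma\sim a_1\sim t_\gamma^{-1}$. Then $H$ contains every word of even length in twists about curves of $X$. The set $X$ is invariant under these twists, and under every $h\in H$ which maps some curve of $X$ into $X$.
\end{lem}
\begin{proof}
A product of two such twists lies in $H$ by transitivity of $\sim$. If $t,t'$ are such twists, then $t(t')^{\pm1}t^{-1}t^{-1}\in H$, which gives the first invariance. The second holds because $h$ permutes the classes of $\sim$ and preserves the class of $a_1$.
\end{proof}

\section{Two conjugate torsion generators of $\M(N_g)$}\label{sec:conj}

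This section contains the proof of Theorem \ref{thm2}. We start with the first step of the construction in even genus.

\begin{lem}\label{lem:even}
Let $g\ge8$, $f\in\{r,s\}$ and $\iota\in\{\Delta,\sigma\}$. If $H$ contains $a_1^{-1}fa_1$ and $\iota$, then $a_i\sim a_j$ for all $i,j$.
\end{lem}
\begin{proof}
Put $G=a_1Ha_1^{-1}$ and $x_i=a_ia_{i+2}$. It suffices to show that $G$ contains $[B,B]$. The group $G$ contains $f$ and $\iota'=a_1\iota a_1^{-1}=x_{-1}\iota$. Hence it contains $\iota'f^{-1}\iota'f^{-1}=x_{-1}x_0^{-1}$. Conjugating by $f$ we get all $x_ix_j^{-1}$, among them $x_ix_{i+2}^{-1}=a_ia_{i+4}^{-1}$.

Let $B_4=\langle a_0,a_1,a_2\rangle$. For $i=0,1,2$ the twist $a_{i+4}$ centralizes $B_4$, so $G\cap B_4$ is normal in $B_4$. It contains
\[[x_0x_1^{-1},a_1a_5^{-1}]=[x_0,a_1].\]
Thus $x_0$ is central in $B_4/(G\cap B_4)$. Substituting $a_2=x_0a_0^{-1}$ into $a_1a_2a_1=a_2a_1a_2$, we find that in this quotient
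\[a_1a_0^{-1}a_1=x_0\,a_0^{-1}a_1a_0^{-1}.\]
So the quotient is generated by $a_0,a_1$, and by symmetry also by $a_1,a_2$. Therefore $G$ contains an element $a_2v$ with $v\in\langle a_0,a_1\rangle$. After shifting indices by $3$, it also contains an element $a_3w$ with $w\in\langle a_4,a_5\rangle$. By Lemma \ref{lem:comm}(a), $a_3^{-1}a_2\in G$. Now conjugate by $f$ and apply Lemma \ref{lem:diff}.
\end{proof}

\begin{prop}\label{prop:even}
Let $g=2k\ge8$. Then $\M(N_g)$ is generated by two conjugates of $r$. If $k$ is even, then $\T(N_g)$ is generated by two elements conjugate to $s$ in $\M(N_g)$.
\end{prop}
\begin{proof}
Let $f=r$ in the first case and $f=s$ in the second, so that $f^k=r^k$. The equatorial path $p_1\dots p_k$, a northern arc from $p_k$ to $p_0$, and their $\Delta$-images form a simple closed curve through all marked points, on which $\Delta$ acts freely. Mapping the equator equivariantly onto this curve gives $h\in U$ with $hr^kh^{-1}=\Delta$ and $h(\alpha_i)=\alpha_i$ for $1\le i\le k-1$.

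Let $c$ be the quadrilateral made of the equatorial edges $p_{k-1}p_k$ and $p_{k+1}p_{k+2}$, the northern short diagonal $p_kp_{k+2}$, and the southern short diagonal $p_{k-1}p_{k+1}$. Then $\Delta$ acts on $c$ as a half-turn, so it commutes with $t_c$. Moreover, $c$ is the image of a standard quadrilateral under an element $v\in\{u_{k-1}^{\pm1}\}$. Choose $u\in\{u_0^{\pm1}\}$ with $s^{k-1}us^{1-k}=v$, and set
\[x=t_cuh,\qquad H=\langle a_1^{-1}fa_1,\ xfx^{-1}\rangle.\]
Since $(xfx^{-1})^k=\Delta$, all $a_i$ are equivalent by Lemma \ref{lem:even}.

The curves
\[x(\alpha_{k-1})=\alpha_{k-1},\qquad x(\alpha_1)=u(\alpha_1),\qquad x(\alpha_{k-2})=t_c(\alpha_{k-2})\]
lie in one orbit of $xfx^{-1}$, which commutes with $\Delta$. Let $t_1,t_2$ be twists about the last two curves. From $a_{k-1}\cdot\Delta a_{k-1}\Delta=a_{k-1}a_{k+1}^{-1}\in H$ we get $t_i\cdot\Delta t_i\Delta\in H$ for $i=1,2$. Apply Lemma \ref{lem:comm}(b) to twists $a,a',t,t'$ about the curves
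\[u(\alpha_2,\alpha_{k+1},\alpha_1,\alpha_{-1})\qquad\text{and}\qquad t_c(\alpha_{k-1},\alpha_0,\alpha_{k-2},\alpha_{k+2}).\]
In each quadruple the map fixes the first two curves. We conclude that $t_1\sim t_2\sim a_1$ for suitable directions of $t_1,t_2$.

The set consisting of $t_1,t_2$ and the $a_i$ is connected. The group that it generates contains $t_c$, by \eqref{eq:once}, and the twist about $s^{k-1}u(\alpha_1)=v(\alpha_k)$. By Corollary \ref{cor:gen}(a) this group is $\T(N_g)$, which is perfect. So $\T(N_g)\le H$ by Lemma \ref{lem:diff}. Finally, $r\notin\T(N_g)$ and $s\in\T(N_g)$.
\end{proof}

In odd genus we use $U$ in place of $B$.

\begin{lem}\label{lem:odd}
Let $g\ge7$ be odd and let $c$ be a quadrilateral. If $H$ contains $U_0$ and $t_cU_0t_c^{-1}$, then $\T(N_g)\le H$.
\end{lem}
\begin{proof}
Every twist about a quadrilateral, in either direction, equals $vt_cv^{-1}$ for some $v\in U$. Since $t_c$ commutes with a half twist, we may take $v\in U_0$. Then $[t_c,v]\in H$, so all these twists are equivalent, and $H$ contains every word of even length in them. By Corollary \ref{cor:gen}(c) these words form a subgroup of index at most two in the perfect group $\T(N_g)$.
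\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{prop:even} we may assume $g=2k+1\ge7$. We have
\[\Delta(r')^{-1}\Delta\, r'=ru_0\cdot u_0^{-1}r=r^2.\]
Since $r$ has odd order and $r(r')^{-1}=u_0$, it follows that
\begin{equation}\label{eq:U}
\langle r',\Delta\rangle=U\qquad\text{for every odd } g\ge5.
\end{equation}
The half-turn $\Delta$ fixes exactly one marked point. Hence $\Delta=\varphi^k$ for some $\varphi$ conjugate to $r'$ in $U$. Choose coordinates in which $\varphi$ is a rotation, with the north pole marked and $2k$ marked points on the equator. Let $c$ be a $\Delta$-invariant quadrilateral in the closed southern hemisphere, and put
\[H=\langle r',\ t_c\varphi t_c^{-1}\rangle.\]
Then $\Delta\in H$, so $U\le H$. As $2k>4$, some meridian arc $\ell$ from the north pole to a marked point misses $c$. The elements $\varphi$ and $u_\ell$ generate $U$, and $u_\ell$ commutes with $t_c$. Hence $t_cUt_c^{-1}\le H$. By Lemma \ref{lem:odd}, $H$ contains $\T(N_g)$. It also contains $r'\notin\T(N_g)$.
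\end{proof}

\section{Two torsion generators of $\T(N_g)$}\label{sec:twist}

\begin{prop}\label{prop:T}
For $g\ge7$, $\T(N_g)$ is generated by two torsion elements.
\end{prop}
\begin{proof}
Proposition \ref{prop:even} covers $g\equiv0\pmod4$. The other genera fall into four cases. In each of them both generators of $H$ lie in $\T(N_g)$, and we show that $\T(N_g)\le H$.

\medskip\noindent\textbf{Case 1: $g=2k$ with $k\ge5$ odd.}
The reflection $\sigma$ has determinant $(-1)^{g-1}(-1)^k=1$. Its mirror bounds a disc $D$ containing $p_1,\dots,p_k$. Let $\varphi\in U$ be a rotation of $D$ of order $k$ with $\varphi(\alpha_i)=\alpha_{i+1}$ for $1\le i\le k-2$, extended to the sphere so as to commute with $\sigma$. The element $w_0=u_4b$ is supported over $D$, so $w=w_0\cdot\sigma w_0\sigma$ commutes with $\sigma$. Put
\[H=\langle a_1^{-1}sa_1,\ w\sigma\varphi w^{-1}\rangle.\]
Then $H$ contains $\sigma$ and $w\varphi w^{-1}$, and all $a_i$ are equivalent by Lemma \ref{lem:even}.

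Let $t_1,t_2$ be twists about $w(\alpha_3)=u_4(\alpha_3)$ and $w(\alpha_4)=u_4b(\alpha_4)$. Since $w(\alpha_1)=\alpha_1$ and $a_1\cdot\sigma a_1\sigma=a_1a_{-1}^{-1}\in H$, we have $t_i\cdot\sigma t_i\sigma\in H$. Apply Lemma \ref{lem:comm}(b) with $a'=a_{-1}$, taking $a=a_2$ for $t_1$ and $a=a_4$ for $t_2$. It gives $t_1\sim t_2\sim a_1$ for suitable directions. By \eqref{eq:once} and Corollary \ref{cor:gen}(a) with $v=u_4$, we have $\langle B,t_1,t_2\rangle=\T(N_g)$. Lemma \ref{lem:diff} finishes this case.

\medskip\noindent\textbf{Case 2: $g\equiv1\pmod4$, or $g\equiv7\pmod{12}$ and $g\ge19$.}
Let $j=(g-1)/2$ in the first situation and $j=(g-1)/3$ in the second. Then $j$ is even, and it is at least $4$ or at least $6$, respectively. Choose coordinates in which $r'$ fixes the marked north pole and rotates the other marked points $q_i$, $i\in\Z_{g-1}$, along the equator. Let $d_i$ be the half twist about the meridian arc from the north pole to $q_i$, and $e_i$ the half twist about the edge $q_iq_{i+1}$.

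We take quadrilaterals in the closed southern hemisphere. In the first situation, let $c$ be an $(r')^j$-invariant quadrilateral on $q_2,q_3,q_{j+2},q_{j+3}$, and let $w=t_c$. In the second, let $c$ be a standard quadrilateral on $q_2,\dots,q_5$, and let $w$ be the product of the three commuting conjugates of $t_c$ by powers of $(r')^j$. In both situations $w$ commutes with $(r')^j$, $d_0$, $d_1$, $e_0$ and $e_j$. Put
\[H=\langle s,\ w(r')^2w^{-1}\rangle.\]
This group contains $r$, $\rho$ and $r^j(r')^{-j}=u_{j-1}\cdots u_1u_0$. Conjugating the inverse of the last element by $\rho r^j$ gives $u_ju_{j+1}\cdots u_{2j-1}$. Since $2j\le g-1$, Lemma \ref{lem:comm}(a) gives $u_j^{-1}u_{j-1}\in H$. Hence $U_0\le H$ by Lemma \ref{lem:diff}.

Now take $\sim$ with respect to $L=\{v\in U: wvw^{-1}\in H\}$. We have $(r')^2\in L$ and $d_0\sim d_1\sim e_0\sim e_j$. So $L$ contains
\[[d_0e_j^{-1},d_2e_{j+2}^{-1}]=d_2^{-1}d_0.\]
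It follows that $d_2^{-1}e_j\in L$, so $d_2\sim e_j$. Conjugation by $(r')^2$ now shows that all $d_i$ are equivalent. The set $A$ consisting of $e_0,e_j$ and the $d_i$ is connected and generates $U$. Thus $U_0\le L$.

In the first situation Lemma \ref{lem:odd} applies at once. In the second, each $d_ie_0^{-1}$ or $d_ie_j^{-1}$ commutes either with $t_c$ or with the other two factors of $w$. Its conjugate by $t_c$ therefore lies in $U_0$ or in $wU_0w^{-1}$, and so in $H$. Lemma \ref{lem:diff}, applied to $A$ and $t_c^{-1}Ht_c$, gives $t_cU_0t_c^{-1}\le H$. Lemma \ref{lem:odd} applies again.

\medskip\noindent\textbf{Case 3: $g\equiv3$ or $11\pmod{12}$.}
Here $m=(g-3)/2$ is even, $m\ge4$, and $m\equiv0$ or $1\pmod3$. The element $\iota=u_0\sigma$ is obtained by conjugating the reflection $\sigma$ by a quarter twist about the edge $p_0p_1$. So it is a reflection with three marked points on its mirror and $m$ on each side. Its determinant is $(-1)^m=1$.

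Choose coordinates in which the mirror of $\iota$ is the equator and the marked points are permuted by the rotation $\tau$ of order $3$ about the vertical axis. We may assume that there is a marked point slightly north of the midpoint between two marked points of the equator. These three points and the mirror image of the first one span a thin $\iota$-invariant rhombus $Q$, whose boundary is a quadrilateral $c$. The rhombi $Q,\tau Q,\tau^2Q$ meet only in their equatorial vertices.

The curve $c$ passes through an equatorial crosscap in the direction perpendicular to the mirror. This direction is an isolated fixed point of $\iota$ in $N_g$, where $\iota$ preserves local orientation. So $\iota$ commutes with $t_c$. Put
\[H=\langle r,\ t_c\,\iota\tau\, t_c^{-1}\rangle.\]
Then $H$ contains $\iota$ and $\iota r^{-1}\iota r^{-1}=u_0u_1^{-1}$, so $U_0\le H$.

Take $\sim$ with respect to $L=\{v\in U:t_cvt_c^{-1}\in H\}$. All half twists about arcs missing $Q$ are equivalent. Since $\tau\in L$, the same holds for $\tau Q$ and for $\tau^2Q$. Join each marked point outside the three rhombi to the northern or southern vertex of $Q$, by arcs which otherwise miss each other and the rhombi. There is at least one such arc, since $m\ge4$, and it misses both $\tau Q$ and $\tau^2Q$. So two of the three equivalence classes coincide, and by symmetry all three do.

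These arcs and the twelve sides of the rhombi form a connected graph on all marked points. Each edge misses one of the rhombi, so the corresponding half twists are all equivalent and form a connected set. Thus $U_0\le L$ by Lemma \ref{lem:diff}, and Lemma \ref{lem:odd} applies.

\medskip\noindent\textbf{Case 4: $g=7$.}
Put $K=\langle B,U\rangle$. Since $a_0(\mu_0)=s(\mu_0)=\mu_1$, both $s'$ and $r'$ permute $\mu_1,\dots,\mu_6$ cyclically. Collapse these curves to marked points of a projective plane. Then $(s')^4$ and $(r')^2$ become rotations of order $3$ acting freely on the marked points, so they are conjugate in the mapping class group of the marked projective plane. That group is generated by $u_1,\dots,u_5$ and the slide $a_0u_0$ \cite{K2}. Hence $\kappa(s')^4\kappa^{-1}=(r')^2$ for some $\kappa\in K$.

Identify the disc $N_7/\rho$ with a round disc in which $s'$ fixes a central branch point and rotates the other six, numbered by $\Z_6$. Let $d_i$ be the segment from the centre to $i$, let $e_i$ be the segment from $i$ to $i+1$, and let $o_i$ be the arc from $i-1$ to $i+1$ passing outside $i$. We use the same letters for their lifts, which lie in the orbit $B(\alpha_1)$. Let $c$ be one of the two lifts of the boundary of a thin neighbourhood of $d_1\cup d_3\cup d_5$. Then $c\in B(\beta)$, because $\rho\in B$. Since $(s')^4$ has odd order, it preserves $c$ and commutes with $t_c$. With $y_i=a_iu_i$, put
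\[z=y_3\kappa,\qquad f=t_cs't_c^{-1},\qquad H=\langle s,\ zfz^{-1}\rangle.\]
Then $H$ contains $r$, $\rho$ and
\[E=y_3(r')^2y_3^{-1}r^{-2}=u_0^{-1}u_1^{-1}\,y_3y_5^{-1}.\]
As $\rho y_i\rho=y_i^{-1}$, it contains $E\rho E\rho=u_0^{-1}u_1^{-1}u_0u_1=u_1u_0^{-1}$. So $U_0\le H$. Since $E\in a_3a_5u_0^{-2}U_0$, we get $a_3a_5u_0^{-2}\in H$. In the same way $r^{-2}Er^2$ gives $a_1a_3u_0^{-2}\in H$. Thus $a_5a_1^{-1}\in H$, and conjugation by $u_1u_3^{-1}$ gives $a_5a_1\in H$. Consequently the set $X$ of Lemma \ref{lem:X} contains all $\alpha_i$.

By that lemma, $X$ is invariant under $B$ and under the generators $u_iu_{i+2}^{-1}$ of $U_0$. The group $K_0=\langle B,U_0\rangle$ is normal in $K$, because each $a_i$ commutes with a half twist. So $K=K_0\langle u_5\rangle$. Since $u_5$ fixes $\alpha_1$ and $\beta$, we have $K(\alpha_1)\subset X$ and $K(\beta)=K_0(\beta)$. It remains to show that $z(c)\in X$. Indeed, $X$ then contains the curves of Theorem \ref{thm:omori}, so $H$ contains a subgroup of index at most two in the perfect group $\T(N_7)$.

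Put $X_1=z^{-1}(X)$. This set contains all $d_i,e_i,o_i$. The curves $d_1,o_1,o_5$ miss $c$. Hence, for all choices of signs, $z^{-1}Hz$ contains
\[h=f\,t_{o_1}^{\pm1}t_{d_1}^{\pm1}f^{-1}=t_c\,t_{o_2}^{\pm1}t_{d_2}^{\pm1}t_c^{-1}.\]
This element fixes $o_5$, so it preserves $X_1$. Choose the signs so that $t_{d_2}^{\pm1}(d_1)=e_1$ and $t_{o_2}^{\pm1}(e_1)=e_2$. Then $t_c(e_2)=h(d_1)\in X_1$. The curve $e_2\in X_1$ meets $c$ once, so $c\in X_1$ by \eqref{eq:once}.
\end{proof}

\section{Torsion generators in low genus}\label{sec:low}

\begin{prop}\label{prop:4}
$\M(N_4)$ is generated by the torsion elements $s$, $s'\rho$ and $u_3b$.
\end{prop}
\begin{proof}
Direct $b$ as in \cite{PS}. Relation (C6) of that paper reads
\[(u_3b)^2=(a_1a_2a_3)^2(u_1u_2u_3)^2,\]
and for $g=4$ the right-hand side is $s^2r^2=1$. The element $s'$ has order $3$ and commutes with $\rho$. So the group $H$ generated by our three elements contains $s'$, $\rho$, $r$ and $B$. Since $s$ commutes with $b$, conjugating $u_3b$ by $s^{-1}$ and $s^{-2}$ gives $u_2^{-1}b$ and $u_1b$. Thus $u_1u_2\in H$, and $u_3=(u_1u_2)^{-1}r\in H$. So $H$ contains $B$, $U$ and $b$, and Theorem \ref{thm:omori} applies.
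\end{proof}

\begin{prop}\label{prop:5}
Each of $\M(N_5)$ and $\T(N_5)$ is generated by two torsion elements.
\end{prop}
\begin{proof}
Let $\varphi\in U$ be a rotation of order $4$ with $\varphi^2=\Delta$. It acts as a quarter-turn on a quadrilateral $c$, so $(t_c\varphi)^2=\Delta$. By \eqref{eq:U}, the group $\langle r',t_c\varphi\rangle$ contains $U$, and hence $t_c$. By Corollary \ref{cor:gen}(c) it is $\M(N_5)$.

We turn to $\T(N_5)$. Put $(c_1,\dots,c_5)=(a_1,\dots,a_4,b)$, $\delta=c_1\cdots c_5$ and $c_0=\delta c_5\delta^{-1}$. By the chain relation, $\delta^6=1$ and $\delta'=c_0\delta$ has order $5$. Conjugation by $\delta$ shifts the indices of the $c_i$ modulo $6$. Let $H$ be any subgroup containing $\delta'$ and $\tau=\delta^2$.

The group $H$ contains $(\delta')^2\delta^{-2}=c_0c_1$, and its $\tau$-conjugates $c_2c_3$ and $c_4c_5$. Conjugating these two by $\delta'$ gives $c_3c_4$ and $c_0c_5$, and conjugating $c_3c_4$ by $\tau$ gives $c_5c_0$. Therefore $H$ contains
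\begin{gather*}
(c_0c_5)(c_4c_5)^{-1}=c_4^{-1}c_0,\qquad (c_0c_5)^{-1}(c_0c_1)=c_5^{-1}c_1,\\
(c_0c_5)(c_5c_0)^{-1}=c_5^{-1}c_0,
\end{gather*}
and hence all $c_i^{-1}c_j$. By Lemma \ref{lem:diff}, and since $c_0c_1\in H$, it contains all words of even length in the $c_i$. So the set $X$ of Lemma \ref{lem:X} contains every nonseparating curve of $N_5\setminus\mu$.

Next we construct an involution commuting with $\tau$. Represent $\tau$ by a homeomorphism of order $3$ which preserves $\mu$ and permutes $\alpha_1,\alpha_3,\beta$ cyclically. These three curves cut $N_5$ into a pair of pants $\Pi$ and a three-holed projective plane $\Pi'\supset\mu$. View $\Pi$ as a sphere with three holes centred on the equator. View $\Pi'$ as the projective completion of $\R^2$ with three holes centred on the line at infinity. On both pieces $\tau$ is a rotation. Seen from the origin, each hole of $\Pi'$ consists of two halves, in directions $\theta$ and $\theta+180^\circ$, where $\theta=0^\circ,120^\circ,240^\circ$. We may assume that $\mu$ follows the line at infinity, and avoids each hole by going around its half in direction $\theta+180^\circ$.

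Let $\iota$ be the reflection in the equator on $\Pi$ and the half-turn about the origin on $\Pi'$. Both maps commute with $\tau$ and reflect each boundary circle, so they fit together after a $\tau$-equivariant isotopy. The fixed set of $\iota$ consists of circles and one point. By the Lefschetz formula $\iota$ has trace $0$ on $H_1(N_5;\R)=\R^4$, so $\iota\in\T(N_5)$.

The multitwist $t=a_1a_3b$ commutes with $\tau$ and is inverted by $\iota$. Thus $\iota t$ is another involution commuting with $\tau$. All generators in Theorem \ref{thm:omori} are conjugate to $a_1$ in $\M(N_5)$, so $t$ is nontrivial in the abelianization $\Z_2$ of $\T(N_5)$. Let $\iota_1$ be the one of $\iota,\iota t$ which is nontrivial there, and take
\[H=\langle\delta',\ \iota_1\tau\rangle.\]
Since $\iota_1\in H$ fixes $\alpha_1$, it preserves $X$. So does $t$, and hence so does $\iota$.

Let $\gamma\subset N_5\setminus\mu$ be the union of an arc in $\Pi$ and the straight segment joining the half-holes in directions $0^\circ$ and $120^\circ$. Then $\gamma\in X$, so $\iota(\gamma)\in X$. The curve $\iota(\gamma)$ meets $\Pi'$ in the segment joining the half-holes in directions $180^\circ$ and $300^\circ$. This segment crosses $\mu$ twice and divides $\Pi'\setminus\mu$ into two parts. Both parts are adjacent to the connected set $\Pi\setminus\iota(\gamma)$. By Corollary \ref{cor:gen}(b), the twists about curves of $X$ generate $\T(N_5)$. So $H$ contains the commutator subgroup of $\T(N_5)$ as well as $\iota_1$, and $H=\T(N_5)$.
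\end{proof}

\begin{prop}\label{prop:6}
Each of $\M(N_6)$ and $\T(N_6)$ is generated by two elements of order $6$.
\end{prop}
\begin{proof}
We use a different model of $N_6$. Take points $1,2,3$ on a northern parallel of the sphere, at longitudes $-60^\circ,60^\circ,180^\circ$, and let $1',2',3'$ be their mirror images in the equator. They are the vertices of a triangular prism, whose edges we draw as geodesics. Let $\Sigma$ be the double cover branched at these six points. Let $\tau$ be the lift of order $3$ of the rotation $1\mapsto2\mapsto3$. The equator lifts to one circle, so exactly one lift $\iota$ of the equatorial reflection is a free involution. It commutes with $\tau$. Choose $P\in\Sigma$ over the north pole, put $P'=\iota(P)$, and obtain $N_6$ by blowing up $P$ and $P'$.

The involution $\iota$ has trace $1$ on $H_1(N_6;\R)=\R^5$, so $\iota\in\T(N_6)$. The group $\M(N_6)$ acts on the space of two-sided classes in $H_1(N_6;\Z_2)$ modulo its radical, which is $H_1(\Sigma;\Z_2)$. The symplectic group of this space is the symmetric group of the branch points, and $\iota$ acts as the odd permutation $(11')(22')(33')$. Hence $\iota$ and the commutator subgroup of $\T(N_6)$ generate $\T(N_6)$.

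An arc joining two branch points and missing the poles lifts to a two-sided curve in $N_6$. We direct the twists about such curves by an orientation of $\Sigma$, and write $T_{ij}$ for the twist given by the edge $ij$. Let $J$ be the meridian of longitude $0^\circ$, and let $\Omega$ be the disc complementary to a thin neighbourhood of $J$. The free involution $\iota$ interchanges the two lifts of $J$, so one of them contains $P$ and the other contains $P'$. By a \emph{braid} we mean the lift to $N_6$ of a braid in $\Omega$. The standard generators are
\[(c_1,\dots,c_5)=(T_{13},T_{32},T_{22'},T_{2'3'},T_{3'1'}).\]
As before, $\delta=c_1\cdots c_5$ has order $6$, and we put $c_0=\delta c_5\delta^{-1}$. We have $\iota c_i\iota=c_{6-i}^{-1}$ and $\iota\delta\iota=\delta^{-1}$.

Let $\nu$ be the lift fixing $P$ of the reflection in the plane of the meridian through $2$ and $2'$. Consider an arc from the north pole to the south pole which stays close to this meridian, passes east of $2$, crosses the edge $22'$ at the equator, and passes west of $2'$. Let $R$ be its lift starting at $P$. The arc is obtained by pushing $J$ across one branch point, so $R$ ends at $P'$. Choosing the arc symmetrically, we have $\iota(R)=\nu(R)=:R'$. The arcs $R$ and $R'$ have disjoint interiors, because their projections cross only on the equator, where $\iota$ interchanges the sheets.

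Thus $\eta=R\cup R'$ is a two-sided curve through both crosscaps. The maps $\nu$ and $\iota\nu$ preserve $\eta$, and each has an isolated fixed point on it: in the crosscap at $P$, and at the midpoint of $R$, respectively. Hence $t=t_\eta$ commutes with $\nu$ and $\iota$. Its direction will be chosen in Step 2. Put
\[f_1=c_2\delta c_2^{-1},\qquad f_2=t^{-1}\iota\tau t,\qquad H=\langle f_1,f_2\rangle\le\T(N_6).\]
Then $H$ contains $\iota$ and $\psi=t^{-1}\tau t$.

\medskip\noindent\textbf{Step 1: $H$ contains all pure braids of exponent sum zero.}
Put $G=c_2^{-1}Hc_2$ and $x_i=c_ic_{i+2}$. The group $G$ contains $\delta$ and $\iota'=x_2^{-1}\iota$, hence also $\iota'\delta^{-j}\iota'\delta^{-j}=x_2^{-1}x_{2+j}$ for all $j$. In particular it contains $x_i^{-1}x_{i+2}=c_i^{-1}c_{i+4}$. So, with respect to $G$,
\begin{equation}\label{eq:parity}
c_0\sim c_2\sim c_4,\qquad c_1\sim c_3\sim c_5.
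\end{equation}
Moreover $c_0^{-2}c_3^2=(c_0^{-1}c_2)(x_0^{-1}x_3)(c_5^{-1}c_3)\in G$, so all $c_i^2$ are equivalent. Their class is preserved by conjugation by $\delta$, $c_1c_5^{-1}$ and $c_0c_4^{-1}$. It therefore contains the $\delta$-conjugates of
\[c_2^2,\qquad c_1c_2^2c_1^{-1},\qquad c_0c_1c_2^2c_1^{-1}c_0^{-1}.\]
These are the fifteen standard generators of the pure braid group, and they form a connected set. Lemma \ref{lem:diff} proves the claim for $G$, and hence for $H$.

\medskip\noindent\textbf{Step 2: $H$ contains all braids of exponent sum zero.}
By Step 1, such a braid lies in $H$ if and only if its permutation lies in a certain subgroup $\Gamma\le A_6$. Conjugating \eqref{eq:parity} by $c_2$, we see that $\Gamma$ contains the product of any two transpositions from one of the triples
\[\{(11'),(23),(2'3')\},\qquad\{(12),(32'),(1'3')\}.\]
So $\Gamma$ is transitive. It contains the $5$-cycle $(11')(23)\cdot(12)(32')$, and thus it is doubly transitive. It suffices to find a $3$-cycle in $\Gamma$. Conjugating $(23)(2'3')$ by $(12)(32')$ shows that $(12')(33')\in\Gamma$.

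The involution $\tau^{-1}\nu$ covers the reflection in the plane of $J$. Put $R''=\tau^{-1}\nu(R)$. The curve $\zeta=R\cup R''$ is invariant under this involution, so $\tau(\zeta)=\nu(\zeta)$. From west to east, our three arcs leave $P$ in the order $R'',R',R$ and reach $P'$ in the order $R'',R,R'$. Replace $R$ by two parallel copies, one for $\eta$ and one for $\zeta$, so that these curves do not cross in the crosscaps. Because the two orders differ, the copies cross once.

Choose the direction of $t$ so that $D=t^{-1}(\zeta)$ is the resolution of this crossing which cuts both copies of $R$. Retracting the two resulting fingers shows that $D$ is $R'\cup R''$, pushed off each crosscap into the sector not containing $R$. Its projection bounds a disc containing $1$, $2'$ and the south pole, but no other branch point and not the north pole. Let $d$ be the arc in this disc which descends from $1$ through the face $122'1'$, enters the bottom triangle, goes around the south pole on the side away from $J$, and ends at $2'$. A short path from $D$ to $P'$ crosses the lift of $d$ once. So the annulus between $D$ and this lift does not contain $P'$, and $D$ is isotopic in $N_6$ to the lift of $d$.

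Since $d\subset\Omega$ and $(12')(33')\in\Gamma$, we have $t_DT_{33'}^{-1}\in H$. Now
\[\psi(D)=t^{-1}\tau(\zeta)=t^{-1}\nu(\zeta)=\nu(D).\]
Also $\psi T_{33'}\psi^{-1}=T_{11'}$, as both twists commute with $t$. Hence $t_{\nu(D)}^{\pm1}T_{11'}^{-1}\in H$ for one of the signs.

Let $\ell$ be the arc from $1$ to $2$ inside the top triangle which misses $J$, and let $T_\ell$ be the twist about its lift. Then $h=T_\ell T_{1'3'}^{-1}\in H$, because $(12)(1'3')\in\Gamma$. The curve $\nu(D)$ is the lift of an arc which descends from $3$ through the face $233'2'$ and then stays inside the bottom triangle until it reaches $2'$. This arc misses $\ell$ and the edge $1'3'$. So $h$ commutes with $t_{\nu(D)}$, and therefore $[T_{11'},h]\in H$. The permutation of this braid is $(11')(23')$. Its product with $(11')(23)$ is a $3$-cycle, so $\Gamma=A_6$.

\medskip\noindent\textbf{Step 3: $W=\langle c_1,\dots,c_5,T_{12},t\rangle$ equals $\T(N_6)$.}
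The edges $21$, $13$, $33'$, $3'2'$ and the mirror image of $\ell$ in the equator lift to a $5$-chain disjoint from $R$. By Humphries' theorem, $W$ contains all mapping classes supported in the complement $\Sigma_1$ of a disc around $R$. These surject onto the mapping class group of $(\Sigma,P')$.

The element $T_{12}T_\ell^{-1}$ pushes $P$ along a nonseparating simple loop which meets $R$ only at $P$. The images of this loop under the mapping classes of $\Sigma_1$ generate $\pi_1(\Sigma\setminus P',P)$. By the Birman exact sequence \cite{FM}, $W$ contains the twists about all curves in $\Sigma\setminus\{P,P'\}$.

In the model of Section \ref{sec:prel}, let $\lambda$ be a short diagonal from $p_5$ to $p_1$, and let $\mu'$ be the curve formed by $\lambda$ and the equatorial path $p_1\dots p_5$. The complement of $\mu'\cup\mu_0$ is orientable and contains $\alpha_1,\dots,\alpha_4,\beta$ and $\alpha_\lambda$. Collapsing $\mu'$ and $\mu_0$ gives a surface of genus two with two marked points, in which $\alpha_5$ is a nonseparating curve through both points. The curve $\eta$ is also nonseparating in $\Sigma$, since it meets the lift of the edge $23$ once. So we can identify the two models in such a way that $\eta=\alpha_5$, and the crosscaps at $P,P'$ have cores $\mu',\mu_0$. The claim follows from Theorem \ref{thm:omori}.

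\medskip\noindent\textbf{Step 4: conclusion.}
By Step 2, the twists about lifts of arcs in $\Omega$ are all equivalent with respect to $H$. Their class is preserved by $\psi$, which conjugates $T_{33'}$ to $T_{11'}$. As $t$ commutes with $T_{13}$, this class contains
\[\psi^{-1}T_{13}\psi=t^{-1}T_{32}t\qquad\text{and}\qquad\psi T_{13}\psi^{-1}=t^{-1}T_{12}t.\]
These two twists commute with $c_5$, so together with $c_1,\dots,c_5$ they form a connected set. By \eqref{eq:once} this set generates $W$. By Lemma \ref{lem:diff}, $H$ contains the commutator subgroup of $\T(N_6)$. Since $\iota\in H$, we get $H=\T(N_6)$.

Finally, extend the deck transformation over $\Omega$ to a homeomorphism $\omega$ of $N_6$ interchanging the two complementary M\"obius bands. A M\"obius band has trivial mapping class group, so in $\M(N_6)$ the element $\omega$ is an involution commuting with $\iota$ and with all braids. It acts as $-1$ on $H_1(N_6;\R)$, so $\omega\notin\T(N_6)$. Above, $f_1$ was used only to conjugate braids and through the elements $\iota f_1^{-j}\iota f_1^{-j}$. Neither use is affected if $f_1$ is replaced by $f_1\omega$. Hence $\langle f_1\omega,f_2\rangle$ contains $\T(N_6)$ properly, and it equals $\M(N_6)$.
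\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The negative assertions were explained in the introduction. For $g\le2$ both groups are subgroups of $\Z_2\times\Z_2$. The group $\T(N_3)$ is generated by the torsion elements $a_1a_2$ and $a_1^2a_2$, and adding the involution $u_2$ gives $\M(N_3)$ (see \cite{LS}). Propositions \ref{prop:4}, \ref{prop:5} and \ref{prop:6} cover $4\le g\le6$. Theorem \ref{thm2} and Proposition \ref{prop:T} cover $g\ge7$.
\end{proof}

\end{document}
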